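# Lee-Yang Curves Survive Quenched Disorder in Three and More Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study lattice gases in dimension $d\ge3$ with two competing phases, a finite-range (possibly complex) interaction, and a quenched random field. We prove that at low temperature and weak disorder all but a small fraction of the Lee-Yang zeros condense on a nonrandom curve. We find their density on this curve and bound their distance from it in finite volume. No symmetry between the phases is needed. For the random-field Ising model the curve is the unit circle, which carries most, but not all, of the zeros.

---

Lee and Yang [1] traced condensation to partition function zeros that gather on a curve in the complex field plane. For models with no circle theorem, Biskup, Borgs, Chayes, Kleinwaks and Kotecký [2] identified such curves with lines of complex phase coexistence. Their method needs convergent contour expansions. Quenched disorder takes this tool away, because rare regions produce zeros of their own [3]. At real fields much is known nevertheless. Following Imry and Ma [4], random fields were shown to round first-order transitions in $d=2$ [5] and to preserve the Ising transition in $d\ge3$ [6,7]; extensions to other models appear in [8] and were announced by Zahradník [9]. These results concern positive weights. At complex fields, numerical and cavity computations for disordered models find zeros both on lines and in two-dimensional clouds [10]. We know of no proof that a curve of zeros survives on $\mathbb Z^d$ once a random field has broken the circle theorem.

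This Letter gives such a proof for two-phase models in $d\ge3$. It shows that the coexistence curves and the density formula of [2] persist under disorder, although the zeros no longer lie only on curves. It also provides a multiscale method that needs neither positive weights nor a zero-free region. We state the result first, apply it to two models, and then give the proof.

*Main Result:* Let $\sigma_x=\pm1$. Let $\Phi$ be a complex-valued function of the spins in the cube of radius $R\ge1$ around the origin, with translates $\Phi_x$. We assume that $\Phi=0$ on the two constant configurations and $\operatorname{Re}\Phi\ge\tau_\Phi$ on all others. The temperature is absorbed in the parameters.

Let $\omega_x$ be i.i.d. with mean zero and density $\nu$. We assume that the support of $\nu$ has endpoints $\pm1$ and that $\sqrt\nu\in H^1(\mathbb R)$. For $\varepsilon>0$ and a periodic volume $V=L^d$, put

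$$Z_L(h)=\sum_\sigma\exp\Big\{-\sum_x\Phi_x(\sigma)+\sum_x(h+\varepsilon\omega_x)\sigma_x\Big\}.\tag{1}$$

We write $h=\eta+i\theta$, with $\theta$ taken modulo $\pi$. Up to a factor $e^{-hV}$, $Z_L$ is a polynomial of degree $V$ in $e^{2h}$. Let $\mu_L$ give mass $1/V$ to each zero.

**Theorem.** *Let $d\ge3$ and $0<\delta<1$. There is $\tau_*=\tau_*(d,R,\nu,\delta)$ with the following property. If $\tau_\Phi\ge\tau_*(1+\varepsilon)$, there are a nonrandom Lipschitz curve $\Gamma=\{\eta_*(\theta)+i\theta\}$ and nonrandom functions $m_\pm(\theta)$, with $|\eta_*|\le\delta(1+\varepsilon)$ and $|m_\pm\mp1|\le\delta$, such that:*

*(i) Almost surely, $\mu_L$ converges to a nonrandom probability measure $\mu$, which is the same for periodic and for fixed boundary conditions. Its restriction to $\Gamma$ is $\varrho(\theta)\,d\theta$, where*

$$\varrho=\frac1{2\pi}(m_+-m_-)\big(1+\eta_*'^{\,2}\big).\tag{2}$$

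*In particular, $\mu(\Gamma)\ge1-\delta$.*

*(ii) Almost surely, along periodic volumes with $L=2^j$, the restriction of $\mu_L$ to the strip $|\eta-\eta_*(\theta)|\le L^{-5/4}$ converges to $\varrho\,d\theta$ on $\Gamma$.*

*(iii) For every $\eta_\circ<\varepsilon$, both $\{\eta>\eta_\circ\}$ and $\{\eta<-\eta_\circ\}$ have positive $\mu$-measure.*

*(iv) If $\Phi$ is real and spin-flip invariant, and $\nu$ is even, then $\eta_*\equiv0$.*

The numbers $m_\pm$ are the $\eta$-derivatives of two quenched metastable pressures, which agree on $\Gamma$. Thus (2) says that the density per unit length is $1/2\pi$ times the jump in the gradient of the pressure, as in [2]. The disorder may be arbitrarily weak, or as large as a fixed small fraction of the coupling.

The proof renormalizes a contour model with random fields, following Bricmont and Kupiainen [6]; see also [11]. With complex weights there is a new danger: the partition function of a rare region may nearly vanish, and we must divide by it. We treat such regions like resonances in the multiscale theory of localization [12]. The needed Wegner-type estimate is the main new step. It is obtained by embedding the region in a small torus that is biased toward one phase, and resampling the disorder.

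*Random-Field Ising Model:* The Hamiltonian is

$$H=J\sum_{\langle x,y\rangle}(1-\sigma_x\sigma_y)-\sum_x(h+\varepsilon\omega_x)\sigma_x ,$$

with $\nu$ even. Sharing each bond equally among the cubes of radius 1 that contain it gives $\tau_\Phi=3^{1-d}J$. The Lee-Yang theorem only confines the zeros to $|\eta|\le\varepsilon$, and by (iii) this strip cannot be narrowed. Yet for $J/(1+\varepsilon)$ large, (i), (iii) and (iv) give

$$1-\delta\le\mu\big(|e^{2h}|=1\big)<1 .$$

*Three-Spin Model:* Add $-g\sum_{x,i}(\sigma_{x-e_i}\sigma_x\sigma_{x+e_i}-\sigma_x)$ to $H$, with $g\neq0$ real and fixed and $J$ large. At $\varepsilon=0$, flips of one spin and of two neighbors show that the coexistence curve of [2] is

$$\eta=e^{-4dJ}\sinh(4dg)\cos2\theta+d\,e^{-(8d-4)J}\sinh\big(8(d-1)g\big)\cos4\theta+O(e^{-8dJ}).$$

The second term prevents this from being a circle in the $e^{2h}$ plane. At the end of the proof we show that $\Gamma$ tends uniformly to the curve of [2] as $\varepsilon\to0$. So for weak disorder most zeros condense on a noncircular curve.

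*Small Values of the Partition Function:* Put $\kappa=1+\varepsilon$ and $F_L=V^{-1}\mathbb E\log|Z_L|$. Constants $C,c$ depend only on $d,R,\nu$ unless we say otherwise. We allow $h$ to depend on the site.

**Lemma 1.** *(a) Fix $\omega$ off a set $S$, and let $Z^{\max}$ be the maximum of $|Z|$ over $\omega_S\in[-1,1]^S$. Then $\mathbb E_S(Z^{\max}/|Z|)^{1/2\kappa}\le C^{|S|}$.*

*(b) $\operatorname{Var}\log|Z|\le C\kappa^2V$.*

*(c) $F_L$ is Lipschitz in $h$, with a constant $\Lambda=\Lambda(\varepsilon,\nu)$.*

*Proof.* As a function of one variable, $Z=e^{-\varepsilon\omega}(a y+b)$, where $y=e^{2\varepsilon\omega}$ ranges over an interval $\mathcal J$. Let $y_1=e^{2\varepsilon\omega_1}$ be the point of $\mathcal J$ closest to $-b/a$. Then

$$|ay+b|\ge\frac{|y-y_1|}{2|\mathcal J|}\max_{y'\in\mathcal J}|ay'+b| .$$

Hence $Z^{\max}/|Z|\le4e^{6\varepsilon}/|\omega-\omega_1|$. Since $\nu$ is bounded, (a) holds for one site. In general, start from the maximizer and randomize one coordinate at a time. Part (b) follows from the Efron-Stein inequality.

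For (c), it suffices that $w\mapsto\mathbb E\log|1-e^{w+2\varepsilon\omega}|$ be Lipschitz on $\mathbb C$. Near its singular segments this function is a smooth function plus the logarithmic potential of a compactly supported Hölder density on a line. Such a potential has bounded gradient, by Privalov's theorem. ∎

We can now take the thermodynamic limit. In this paragraph and the next two, constants may also depend on $\varepsilon$, $\Phi$ and $|\eta|$. Fill the volume with cubes of side $n$, separated from each other and from the boundary by a set $S$ of corridors of width at least $4R$, with $|S|\le CV(1/n+n/L)$. As a polynomial in the variables $e^{2\varepsilon\omega_x}$, $x\in S$, the partition function has one coefficient for each $\sigma_S$. By Lemma 1(a) and interpolation,

$$\mathbb E_S\log|Z|=\log\max_{\sigma_S}|\text{coefficient of }\sigma_S|+O(|S|).\tag{3}$$

Each coefficient is $e^{O(|S|)}$ times a product over the cubes, and the boundary spins of different cubes can be chosen independently. So $F_L$ is within $C(1/n+n/L)$ of a quantity that depends only on $n$ and $h$. Therefore $F_L$ converges to a Lipschitz function $u$, whatever the boundary condition.

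By Lemma 1(b), $V^{-1}\log|Z_L|\to u$ in $L^2_{\rm loc}$ almost surely. The standard high-field expansion keeps all zeros in a bounded strip. Hence $\mu_L\to\mu=\frac1{2\pi}\Delta u$, and $\mu$ is a probability measure.

For (iii), Jensen's formula shows that the $\theta$-average of $u(\eta+i\theta)$ is $\eta+2\int(\operatorname{Re}h-\eta)_+\,d\mu$. Let $\eta<b\varepsilon$ with $b<1$, and call a cube rare if $\omega\le-b$ throughout it. Apply (3) with $S$ the union of shells of width $2R$ around the rare cubes, keeping only the coefficient of $\sigma_S\equiv+$. By Jensen's formula again, the $\theta$-average of the logarithm of the modulus of each factor is at least that of either constant configuration. Choose $-$ in the rare cubes and $+$ elsewhere. Compared with $+$ everywhere, each rare cube gains at least $2(b\varepsilon-\eta)n^d-Cn^{d-1}$, which is positive for large $n$. So the average of $u$ exceeds $\eta$. The other half-plane is treated in the same way.

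*Contour Models:* Distances are in the maximum norm, and adjacency and connectedness refer to distance 1. A configuration on a torus of *cells* is a set $Y$ of cells together with spins $\sigma$, such that $\sigma_x=\sigma_y$ whenever $x\notin Y$ and $y$ is adjacent to $x$. Its *contours* $\gamma$ are the components of $Y$, with their spins. Let $E(\gamma)$ be the number of adjacent pairs in $\gamma$ with opposite spins.

A *contour model* consists of complex fields $c_x,a_x$, a set $B$ of *bad* cells, and complex weights $\rho$. Its partition function is

$$Z=\sum_{(Y,\sigma):\,Y\supset B}\exp\Big\{\sum_x(c_x+a_x\sigma_x)\Big\}\prod_\gamma\rho(\gamma).\tag{4}$$

It has *scale* $\lambda$ if

$$|\operatorname{Re}c_x|\le A,\qquad|\operatorname{Re}a_x|\le\alpha,\qquad|\rho(\gamma)|\le e^{-\tau|\gamma|-\beta E(\gamma)+A|\gamma\cap B|},\tag{5}$$

where

$$\tau=\kappa\lambda^{1/2},\quad\alpha=\kappa\lambda^{d/2+1/8},\quad\beta=\kappa\lambda^{d-9/8},\quad A=\kappa\lambda^{d+1}.$$

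The assumption $d\ge3$ enters through $d-9/8\ge d/2+3/8$, which makes the surface energy $\beta$ dominate the field $\alpha$.

We fix

$$p=20d,\quad P=p(p+2),\quad Q=3p,\quad q=p^4,\quad N=2(p+2),\quad r=20N,$$

and a power of two $K\ge10r$. Finally we choose a power of two $\lambda_0$, large in terms of $d,R,\nu,\delta$. All inequalities below are for $\lambda_0$ large. Put $\lambda_{k+1}=\lambda_k^{p+1}$. The cells of level $k$ are cubes of side $M_k=\lambda_k/\lambda_0$. A set of cells is *sparse* if it contains no $N$ cells at mutual distances greater than $2r$. A sparse set is covered by fewer than $N$ balls of radius $2r$.

The model (1) is the contour model of level 0. Take $c_x=0$, $B=\emptyset$, and let $a_x$ be the total field at $x$. Let $Y(\sigma)$ be the set of sites whose cube of radius $R$ is not constant. The spins on a component $\gamma$ of $Y(\sigma)$ determine those within distance $R$ of it. Give such a contour the weight $\exp\{-\sum_{x\in\gamma}\Phi_x\}$, and give all other contours weight zero. Then only $Y=Y(\sigma)$ contributes to (4). Since $E(\gamma)\le3^d|\gamma|$, the model has scale $\lambda_0$ for $|\eta|\le1$ once $\tau_*\ge\lambda_0^{1/2}+3^d\lambda_0^{d-9/8}$.

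*Blocking:* Consider a model of scale $\lambda\ge\lambda_0$, and a power of two $\ell\in[\lambda^p,\lambda^P]$. Group the cells into *blocks* of side $\ell$, with at least $K$ blocks per side of the torus. Primed parameters refer to the scale $\lambda'=\lambda\ell$. A block is *regular* if

$$\Big|\sum_{x\in S}\operatorname{Re}a_x\Big|\le c_0\,\beta\,n^{d-9/8}$$

for each of its dyadic subcubes $S$, where $n\le\ell$ is the side of $S$.

If $c_0=c_0(d)$ is small, then every subset $U$ of a regular block $b$ with $|U|\le\ell^d/2$ satisfies

$$2\Big|\sum_{x\in U}\operatorname{Re}a_x\Big|\le\frac\beta2E_b(U).\tag{6}$$

Here $E_b(U)$ counts the adjacent pairs in $b$ separated by $U$. This is a deterministic variant of the coarse-graining in [13]. To prove it, let $\chi_j$ be the average of $1_U$ over dyadic cubes of side $2^j$. The $L^1$ Poincaré inequality gives $\|\chi_j-\chi_{j+1}\|_1\le C2^jE_b(U)$ and $|U|\le C\ell E_b(U)$. The averages of $\operatorname{Re}a$ over those cubes are at most $c_0\beta2^{-9j/8}$ in modulus. Summing over $j$ gives (6).

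Let $\mathcal I$ be any set of blocks containing the irregular ones. A block is *marked* if it belongs to $\mathcal I$ or contains a bad cell. Let $B^*$ be the set of blocks within distance 3 of a marked block.

**Lemma 2.** *$Z$ is also the partition function of a contour model $(c^*,a^*,B^*,\rho^*)$ on the blocks. The fields $c_b^*,a_b^*$ are within $e^{-\tau/10}$ of $\sum_{x\in b}c_x$ and $\sum_{x\in b}a_x$, and*

$$|\rho^*(\gamma)|\le\exp\big\{-c\beta\ell^{d-1}E(\gamma)-c\tau\ell\,|\gamma\setminus B^*|+3|\gamma|+A\,n_B(\gamma)+2A\ell^d|\gamma\cap\mathcal I|\big\},\tag{7}$$

*where $n_B(\gamma)$ counts the bad cells in $\gamma$. The new fields and weights depend only on the old data and the marks within distance 3 of $b$ or $\gamma$.*

*Proof.* We first sum over small contours. The *hull* $H$ of a contour of diameter at most $\ell/10$ is the contour with its holes filled. Call the contour *small* if $H$ meets no marked block. Any contour inside $H$ is then small too. The outer boundary of $H$ is connected [14] and disjoint from $Y$, so it carries a constant spin $s$.

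Erase each outermost small contour and its contents, replacing the spins in its hull by $s$. This leaves a configuration $(Y_0,\sigma)$ with no small contours. Given this configuration, the erased hulls form a gas of polymers at distance greater than 1 from each other and from $Y_0$. The weight $w_s(H)$ is the sum, over contours with hull $H$ and their contents, of $\prod\rho\cdot\exp\sum_{x\in H}a_x(\sigma_x-s)$.

By (6), the field factor is paid for by the energies $\beta E$. There are at most $C^n$ contours of size $n$ through a given cell, and $\ell\le\lambda^P$. Hence

$$\sum_{H\ni x}|w_s(H)|\,e^{\frac\tau2(1+\operatorname{diam}H)}\le e^{-\tau/4}.$$

The Kotecký-Preiss theorem [15] states the following. If $\sum_{H'\not\sim H}|w(H')|e^{\mathsf a(H')+\mathsf d(H')}\le\mathsf a(H)$ for all $H$, where $\not\sim$ denotes incompatibility and $\mathsf a,\mathsf d\ge0$, then the logarithm of the partition function is a sum over clusters. Moreover, the clusters incompatible with $H$ have total absolute weight at most $\mathsf a(H)$, even after multiplication by $\exp\sum\mathsf d$.

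We apply it with $\mathsf a=e^{-\tau/8}$ and $\mathsf d=\frac\tau2(1+\operatorname{diam}H)$. The logarithm of the polymer sum is then $\sum_X\Psi_{\sigma|_X}(X)$. Here $X$ runs over connected sets at distance greater than 1 from $Y_0$, and $\Psi_s(X)$ collects the clusters with support $X$.

Call a contour or a set $X$ *long* if its diameter exceeds $\ell/10$, and write $\|X\|$ for the number of blocks it meets. A connected union of sets of diameter at most $\ell/10$, with $\sum(1+\operatorname{diam})=t$, meets at most $C(1+t/\ell)$ blocks. Indeed, among well-separated blocks that it meets, each uses up an amount $\ell$ of $t$, unless there is only one. Hence long contours have $\|\gamma\|\le C|\gamma|/\ell$, and

$$\sum_{X\ni x}|\Psi_s(X)|\le e^{-\tau/8},\qquad\sum_{X\ni x\text{ long}}|\Psi_s(X)|\,e^{c\tau\ell\|X\|}\le e^{-\tau/8}.\tag{8}$$

Next we distribute the terms that are not long among the blocks, giving $b$ the fraction $|X\cap b|/|X|$ of $\Psi(X)$. Let $\varphi(b;Y_0,\sigma)$ be the total received by $b$. If $Y_0$ avoids $b$ and its neighbors, this total is a number $\varphi_s(b)$ depending only on the spin $s$ in $b$. Define

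$$c_b^*+sa_b^*=\sum_{x\in b}(c_x+sa_x)+\varphi_s(b).$$

For the long terms, write $e^\Psi=1+(e^\Psi-1)$ and expand into a sum over families $\mathcal X$.

Finally we define the new configuration. Let $Y^*$ be $B^*$ together with all blocks within distance 2 of a block that meets a long contour or a member of $\mathcal X$. Contours of $Y_0$ that are not long lie within distance 1 of a marked block, so their 2-neighborhoods are also in $Y^*$. Let $\sigma_b^*$ be the majority spin in $b$, with $+$ in case of a tie.

Then $(Y^*,\sigma^*)$ is a configuration. Every contour and every $X$ lies well inside one component of $Y^*$, and $\sigma$ is constant on each block outside $Y^*$ and its neighbors. So the sum over $(Y_0,\sigma,\mathcal X)$ at fixed $(Y^*,\sigma^*)$ factorizes over the components. The factor belonging to a component $\gamma^*$ is

$$\rho^*(\gamma^*)=\sum\ \prod_\gamma\rho(\gamma)\prod_{X\in\mathcal X}(e^{\Psi(X)}-1)\prod_{b\in\gamma^*}\exp\Big\{\sum_{x\in b}a_x(\sigma_x-\sigma_b^*)+\varphi(b;Y_0,\sigma)-\varphi_{\sigma_b^*}(b)\Big\}.$$

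In this sum, $\sigma$ is determined by the contours and $\sigma^*$.

By (6), the field terms in regular blocks use at most half of the energy $\beta\sum E(\gamma)$. In a block of $\mathcal I$ they are at most $2A\ell^d$. If two adjacent blocks have opposite majorities, a cube of side $2\ell$ containing both has at least $c\ell^{d-1}$ disagreeing pairs, by the isoperimetric inequality. So the other half of the energy gives the first term in (7).

The long objects meet at least $c|\gamma^*\setminus B^*|$ blocks. Half of the factors $e^{-\tau|\gamma|}$, together with (8), therefore gives the second term. What remains of the sum, including the $\varphi$ terms, is at most $e^{3|\gamma^*|}$. ∎

For a component $D$ of $B^*$, let $\zeta_D^s$ be the weight $\rho^*$ of the contour $D$ with constant spin $s$. Suppose that the torus has exactly $K^d$ blocks, that all are regular, and that $B$ is sparse. Taking $\mathcal I=\emptyset$ gives

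$$Z=\sum_{s=\pm}e^{G_s}\prod_D\zeta_D^s+O\big(e^{-\tau'}\max_s|e^{G_s}|\big),\qquad G_s=\sum_b(c_b^*+sa_b^*),\tag{9}$$

and each $|\zeta_D^s|\le e^{CA}$. Indeed, there are boundedly many configurations, and the displayed terms are those with $Y^*=B^*$ and constant spin. Any other configuration loses $c\tau\ell\gg\tau'+CA$ or $c\beta\ell^{d-1}$ in (7). One with nonconstant spin gains at most $C\beta\ell^{d-9/8}$ from the fields. When $B=\emptyset$, (9) is the disordered counterpart of the two-phase formula of [2].

*Absorbing Bad Regions:* To pass from level $k$ to level $k+1$, take $\lambda=\lambda_k$ and $\ell=\lambda^p$. Apply Lemma 2, with $\mathcal I$ the set of blocks that are irregular or have $|\sum_{x\in b}\operatorname{Re}a_x|>\alpha'/2$.

A component $D$ of $B^*$ is *mild* if it avoids $\mathcal I$ and its bad cells form a sparse set. It then has diameter at most $8N$. A mild component is *resonant* if

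$$\min_s|\zeta_D^s|<e^{-W},\qquad W=\kappa\lambda^{d+2},$$

and is *absorbed* otherwise. The new bad set $B'$ is the union of the components that are not absorbed. Note that $A\ll W\ll\tau'\ll\tau\ell$.

For each absorbed $D$, remove from the configuration the contour $D$ with constant spin, if it is present. To compensate, add $|D|^{-1}\log\zeta_D^s$ to $c_b^*+sa_b^*$ for every $b\in D$. A remaining contour $\gamma$ that contains $D$ is multiplied by $\exp\{-|D|^{-1}\sum_{b\in D}\log\zeta_D^{\sigma_b}\}$. We give weight zero to the removed contours, and to contours that come within distance 1 of an absorbed $D$ without containing it. This is a weight-preserving bijection of configurations. Lastly, for $b\in B'$, set $a_b'=0$ and move the factor $e^{a_b^*\sigma_b}$ into the contour that contains $b$.

The resulting model $(c',a',B',\rho')$ has scale $\lambda'$. The bounds on the fields are immediate, since $W\ll\alpha'$. In (7), each block of $B'$ costs at most $CA\ell^d+\tau'\le A'$. Each absorbed $D\subset\gamma$ costs at most $C\tau'$. If $\gamma\ne D$, this cost is paid by an adjacent block of $\gamma\setminus B^*$. If $\gamma=D$, the spin is not constant and the cost is paid by the energy term.

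The construction is local and commutes with translations by blocks. By induction, at every level $c_x$, $a_x$ and $1_B(x)$ depend only on the original fields within $r$ cells of $x$, and $\rho(\gamma)$ only on those within $r$ cells of $\gamma$. The rule for $c_x,a_x,1_B(x)$ is the same on all tori with at least $K$ cells per side. These variables are independent at distances greater than $2r$.

*The Induction:* Fix $\theta$, and let the field at the site $y$ be $h_y=\eta(y)+i\theta+\varepsilon\omega_y$. Write $\partial_y=\partial/\partial\eta(y)$. For constant $\eta(y)=\eta$, let $\bar a_k(\eta)$ and $\bar c_k(\eta)$ be $M_k^{-d}\,\mathbb E\operatorname{Re}a_x$ and $M_k^{-d}\,\mathbb E\operatorname{Re}c_x$ at level $k$. Put $w_k=\kappa\lambda_k^{-d}$ and $\delta_k=\sum_{j=1}^k\lambda_j^{-1}$.

**Lemma 3.** *There are numbers $\eta_0=0,\eta_1,\dots$ with $|\eta_k-\eta_{k-1}|\le w_k/2$ and $\bar a_k(\eta_k)=0$ such that the following holds at level $k$, whenever all $\eta(y)$ lie in $I_k=[\eta_k-w_k,\eta_k+w_k]$.*

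*(a) $\mathbb P(x\in B)\le\lambda_k^{-q}$.*

*(b) Both $\sum_y|\partial_y\mathbb E\operatorname{Re}a_x-1_{y\in x}|$ and $\sum_y|\partial_y\mathbb E\operatorname{Re}c_x|$ are at most $\delta_kM_k^d$.*

*(c) For $k\ge1$, the increments $\bar a_k-\bar a_{k-1}$ and $\bar c_k-\bar c_{k-1}$ are at most $\kappa\lambda_k^{-Q}$ in modulus on $I_k$. Their derivatives are at most $\lambda_k^{-1}$ in modulus, and are continuous uniformly in $\theta$.*

*Proof.* Level 0 is clear. Assume the lemma at level $k$, and write $\lambda=\lambda_k$, $M=M_k$, $M'=M_{k+1}$. Let all $\eta(y)$ be within $2w_{k+1}$ of $\eta_k$.

We begin with the fields. Call a block *typical* if

$$\Big|\sum_{x\in S}(\operatorname{Re}a_x-\mathbb E\operatorname{Re}a_x)\Big|\le\alpha\lambda^{1/8}n^{d/2}$$

for each of its dyadic subcubes $S$, of side $n$. Split $S$ into boundedly many independent classes. Hoeffding's inequality then shows that a block is atypical with probability at most $C\ell^de^{-c\lambda^{1/4}}$. This is *negligible*, meaning smaller than any power of $\lambda$ that we need. A typical block is regular provided that its cells satisfy

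$$|\mathbb E\operatorname{Re}a_x|\le C\kappa M^d(M\ell)^{-6/5}.\tag{10}$$

These two facts hold for every $\ell\in[\lambda^p,\lambda^P]$. In the present case (b) gives $|\mathbb E\operatorname{Re}a_x|\le4M^dw_{k+1}\le4\kappa\ell^{-d}$, so typical blocks are not in $\mathcal I$.

By (a) and independence, the bad cells in $K^d$ blocks fail to be sparse with probability at most

$$(C\ell^d\lambda^{-q})^N\le\lambda^{-q(p+2)}=\lambda^{-q}\lambda'^{-q}.\tag{11}$$

To prove (a) at level $k+1$, it remains to bound the probability that a given block $b$ lies in a mild $D$ with $|\zeta_D^s|<e^{-W}$.

This event depends only on the fields within $r$ blocks of $b$. So we may compute its probability on a torus of $K^d$ blocks and choose the other $\eta(y)$ freely in $I_k$. Take $\eta(y)=\eta_k+s\kappa M'^{-6/5}$ on the block opposite $b$, and $\eta(y)=\eta_k$ at the remaining sites. Then (10) holds. By (b),

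$$s\sum_x\mathbb E\operatorname{Re}a_x\ge\tfrac12\kappa M'^{\,d-6/5}.$$

If all blocks are typical, the fluctuation of this sum is at most $C\kappa\lambda^dM'^{\,d/2}$, which is much smaller. In that case $\operatorname{Re}(G_s-G_{-s})\ge\tau'$. By the locality in Lemma 2, $D$ and $\zeta_D^s$ are unchanged if we take $\mathcal I=\emptyset$. So if $B$ is also sparse, the event and (9) imply

$$|Z(\omega)|\le\exp\{\operatorname{Re}G_s(\omega)-W+CA\}.\tag{12}$$

We now remove the bad cells by resampling. Let $\omega'$ be an independent copy of $\omega$. For a set $T$ of fewer than $N$ cells and $1\le j\le N$, let $S_{T,j}$ be the union of the cells within distance $10rj$ of $T$. Let $\omega^{T,j}$ equal $\omega'$ on $S_{T,j}$ and $\omega$ elsewhere. It has the same law as $\omega$.

Let $\mathcal E_{T,j}$ be the event that $\omega^{T,j}$ has a bad cell whose distance from $T$ lies in $(10rj-r,\,10rj+r]$. It has probability at most $C\lambda^{-q}$. For fixed $T$, these $N$ events depend on disjoint sets of variables. Hence the probability that all $N$ occur for some $T$ is again bounded by (11).

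Suppose that this does not happen, that $\omega'$ has no bad cell, and that $B(\omega)$ is sparse. Choose $T$ so that $B(\omega)$ lies within distance $2r$ of $T$, and choose $j$ for which $\mathcal E_{T,j}$ fails. Then $\tilde\omega=\omega^{T,j}$ has no bad cell at all: cells inside the shell see only $\omega'$, and cells outside it see only $\omega$.

There are polynomially many pairs $(T,j)$. So, outside a negligible event, all blocks are typical for $\omega$ and for every $\omega^{T,j}$. Then (9) gives $|Z(\tilde\omega)|\ge\frac12e^{\operatorname{Re}G_s(\tilde\omega)}$. The fields $c_x,a_x$ of $\omega$ and $\tilde\omega$ differ at boundedly many cells, so their values of $\operatorname{Re}G_s$ differ by at most $CA$. With (12), this gives

$$|Z(\omega)|\le e^{-W/2}|Z(\tilde\omega)|\le e^{-W/2}Z^{\max},$$

where the maximum is over the variables in $S_{T,j}$.

Here $Z$ is the original partition function, and $S_{T,j}$ has at most $C\lambda^d$ sites. By Lemma 1(a), the last inequality has probability at most $C^{C\lambda^d}e^{-\lambda^{d+2}/4}$ for each $(T,j)$. This is negligible. The event that $\omega'$ has no bad cell is independent of $\omega$ and has probability at least $1/2$. The resonance probability is therefore at most $C\lambda^{-q}\lambda'^{-q}$. This proves (a) at level $k+1$.

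Next let $\Theta$ be $a_b'-\sum_{x\in b}a_x$, or the analogous difference for $c$. Always $|\operatorname{Re}\Theta|\le2A'$. Moreover $|\Theta|\le e^{-\tau/10}$ unless $b\in B^*$, which has probability at most $\lambda^{-q/2}$. Thus

$$\|\operatorname{Re}\Theta\|_2\le\kappa\lambda'^{-Q}.\tag{13}$$

We claim also that $\sum_y|\partial_y\mathbb E\operatorname{Re}\Theta|\le\lambda'^{-1}$. Note that $\Theta$ depends on $\eta(y)$ only through $h_y$, and on at most $C\lambda'^{\,d}$ sites.

Suppose first that $\varepsilon\ge\lambda'^{-2d}$. Differentiating the density gives

$$\partial_y\mathbb E\operatorname{Re}\Theta=-\varepsilon^{-1}\,\mathbb E\big[\operatorname{Re}\Theta\cdot(\nu'/\nu)(\omega_y)\big].$$

The claim follows from (13) and $\int\nu'^2/\nu<\infty$. The derivative is continuous, uniformly in $\theta$, because translations are continuous in $L^1$.

Suppose instead that $\varepsilon<\lambda'^{-2d}$. As long as $\varepsilon<\lambda_k^{-2d}$, or $k=0$, we carry an additional induction hypothesis. On the complex polydisc $|h_y-\eta_k-i\theta|\le2w_k$, no block has been marked at any earlier step, the data are holomorphic, and $\sum_y|\partial a_x/\partial h_y-1_{y\in x}|\le\delta_kM^d$.

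Consider the concentric polydisc of radius $4w_{k+1}$. It contains the support of the law with $\eta(y)\equiv\eta_k$, under which $\operatorname{Re}a_x$ has mean zero. So $|\operatorname{Re}a_x|\le16M^dw_{k+1}$ on this polydisc, and no block is marked there. Hence $\Theta$ is holomorphic and bounded by $e^{-\tau/10}$. Cauchy's estimate on the polydisc of radius $3w_{k+1}$ proves the claim and the continuity. It also proves the additional hypothesis at level $k+1$, once $\eta_{k+1}$ is chosen as follows.

By (b), $\bar a_k$ has slope at least $0.9$. By (13), $\bar a_{k+1}$ therefore has a unique zero $\eta_{k+1}$ within $w_{k+1}/2$ of $\eta_k$. The interval $I_{k+1}$ lies in the range just considered, so (a)-(c) hold at level $k+1$. ∎

*Location of the Zeros:* Define

$$\eta_*(\theta)=\lim_k\eta_k,\qquad f_s^{(k)}=\bar c_k+s\bar a_k,\qquad m_s(\theta)=\lim_k\big(f_s^{(k)}\big)'(\eta_*).$$

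By Lemma 3, $|\eta_*-\eta_k|\le w_{k+1}$ and $|m_s-s|\le4/\lambda_1\le\delta$. Both $f_\pm^{(k)}(\eta_*)$ converge to the same number $f(\theta)$.

Let $L\ge KM_1$ be a power of two. Choose $k$ with $KM_{k+1}\le L<KM_{k+2}$, and put $\lambda=\lambda_k$. Then $\ell=L/(KM_k)$ lies in $[\lambda^p,\lambda^P]$, and $|f_s^{(k)}(\eta_*)-f|\le\kappa L^{-2}$. Set

$$f_L(\xi)=\max_sf_s^{(k)}(\eta_*+\xi),\qquad e_L=C\kappa L^{-11/8}.$$

We claim that, at $h=\eta_*+\xi+i\theta$ with $|\xi|\le\kappa L^{-6/5}$,

$$\max\{F_L(h),u(h)\}\le f_L(\xi)+e_L,\tag{14}$$

$$F_L(h)\ge f_L(\xi)-e_L\quad\text{if }|\xi|\ge\kappa L^{-4/3}.\tag{15}$$

Indeed, $\eta_*+\xi\in I_k$ and (10) holds. With probability at least $1/2$, there is no bad cell, all blocks are typical, and

$$|\operatorname{Re}G_s-Vf_s^{(k)}|\le\kappa L^{d/2+1/8}.$$

The last bound is Chebyshev's inequality, using $A\ll\kappa L^{1/8}$. On this event, (9) gives $\log|Z|\le\max_s\operatorname{Re}G_s+1$. If $|\xi|\ge\kappa L^{-4/3}$, one of the two terms dominates, and $\log|Z|\ge\max_s\operatorname{Re}G_s-1$. Lemma 1(b) transfers both bounds to the mean $F_L$.

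For the bound on $u$, apply Lemma 2 with the same $\ell$ on a much larger torus, with $\mathcal I$ the irregular blocks. By (7),

$$\log|Z|\le\sum_b\big(\operatorname{Re}c_b^*+|\operatorname{Re}a_b^*|+C\big)+A|B|+2A\ell^d|\mathcal I|.$$

Taking expectations and dividing by the volume gives (14).

We next show that $\Gamma$ is a Lipschitz curve. Suppose that $\xi=\eta_*(\theta')-\eta_*(\theta)\neq0$. Since $|\xi|\le2w_1$, there is an admissible $L$ with $\kappa L^{-4/3}\le|\xi|\le\kappa L^{-6/5}$. Compare $F_L$ at $\eta_*(\theta')+i\theta$ and at $\eta_*(\theta')+i\theta'$. By (14), (15) and Lemma 1(c),

$$f(\theta)-f(\theta')+0.9|\xi|-4e_L\le\Lambda\operatorname{dist}(\theta-\theta',\pi\mathbb Z).$$

Add the same inequality with $\theta$ and $\theta'$ exchanged, and use $e_L\le|\xi|/10$. This gives $|\xi|\le2\Lambda\operatorname{dist}(\theta-\theta',\pi\mathbb Z)$. So $\eta_*$ is $\pi$-periodic and Lipschitz.

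Under the hypotheses of (iv), $F_L(\eta+i\theta)$ is even in $\eta$. If $\eta_*\ne0$, then (15) with $\xi=-2\eta_*$ contradicts (14) with $\xi=0$, for a suitable $L$. This proves (iv).

Now put $t=L^{-5/4}$. Use Lemma 3(c), and use Lemma 1(c) on the range $|\xi|<\kappa L^{-4/3}$. For $\xi=O(t)$, uniformly in $\theta$,

$$F_L(\eta_*+\xi+i\theta)=f(\theta)+\max_sm_s(\theta)\xi+o(t),\tag{16}$$

and $u$ is bounded above by the same expression. In particular, $f$ is the restriction of $u$ to $\Gamma$, so it is Lipschitz. Also, $m_\pm$ are measurable, being limits of difference quotients of $F_L$.

Let $\theta_0$ be a point at which $\eta_*$ and $f$ are differentiable and which is a Lebesgue point of $m_\pm$. By (16), the functions

$$t^{-1}\big[F_L\big(\eta_*(\theta_0)+tx+i(\theta_0+ty)\big)-f(\theta_0)\big]$$

converge in $L^1_{\rm loc}$ to

$$v(x,y)=f'(\theta_0)\,y+\max_sm_s(\theta_0)\big(x-\eta_*'(\theta_0)\,y\big).$$

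The measure $\frac1{2\pi}\Delta v$ is $\varrho(\theta_0)\,dy$ on the line $x=\eta_*'(\theta_0)y$, with $\varrho$ as in (2).

Replacing $F_L$ by $V^{-1}\log|Z_L|$ changes the rescaled functions by $O(L^{-1/4})$ in expected local $L^1$ norm, by Lemma 1(b). This is summable over $L=2^j$. Take $\psi,\chi\in C_c(\mathbb R)$ with $\int\chi=1$. Then, almost surely and for almost every $\theta_0$,

$$\frac1t\int\psi\Big(\frac{\eta-\eta_*(\theta)}t\Big)\,\chi\Big(\frac{\theta-\theta_0}t\Big)\,d\mu_L\ \longrightarrow\ \psi(0)\,\varrho(\theta_0).$$

The left side is bounded by a constant times a local $L^1$ norm of the rescaled function. That norm is at most a constant plus an error that tends to zero in $L^1(d\theta_0)$. So the convergence also holds in $L^1(d\theta_0)$. Integrating against a continuous function of $\theta_0$ proves (ii). It also shows that $\mu\ge\varrho\,d\theta$ on $\Gamma$.

For the reverse inequality, note that $u$ is Lipschitz, so $\mu$ gives a disc of radius $t$ mass $O(t)$. Hence $\mu|_\Gamma=\tilde\varrho\,d\theta$ for a bounded function $\tilde\varrho$. Let $\theta_0$ be as above and also a Lebesgue point of $\tilde\varrho$. Rescale $u$ in the same way, and let $\tilde v$ be a subsequential limit. Then $\tilde v\le v$, $\tilde v(0)=0$, and $\Delta\tilde v\ge(\tilde\varrho/\varrho)\Delta v$. So the function

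$$\tilde v-v-\Big(\frac{\tilde\varrho}\varrho-1\Big)\frac{m_+-m_-}2\,|x-\eta_*'y|$$

is subharmonic and vanishes at the origin. If $\tilde\varrho>\varrho$, it is negative off a line, which violates the mean value inequality. Thus $\tilde\varrho=\varrho$ almost everywhere. This proves (i) and completes the proof of the Theorem. ∎

It remains to let $\varepsilon\to0$, as needed for the three-spin model. The construction also works at $\varepsilon=0$, where no block is ever marked. There, (9) shows that $V^{-1}\log|Z_L|$ has slopes close to $-1$ and $+1$ on the two sides of $\eta_*$. By Eq. (1) of [2], this can happen only on the coexistence curve. For fixed $k$ and small $\varepsilon$, the first $k$ steps apply the same holomorphic maps as at $\varepsilon=0$. So $\eta_k$ converges uniformly in $\theta$ as $\varepsilon\to0$. Since $|\eta_*-\eta_k|\le w_{k+1}$, the same is true of $\eta_*$.

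In summary, in three and more dimensions a weak random field deforms the curve of Lee-Yang zeros of a two-phase model but does not dissolve it. The curve is still a line of complex phase coexistence, and the density of zeros on it is still given by the jump in the gradient of the pressure. Our result is limited to two phases and to bounded disorder with a regular density. We have not treated triple points, the spacing of individual zeros, or the structure of the zeros that leave the curve.

---

[1] C. N. Yang and T. D. Lee, Phys. Rev. **87**, 404 (1952); T. D. Lee and C. N. Yang, *ibid.* **87**, 410 (1952).

[2] M. Biskup, C. Borgs, J. T. Chayes, L. J. Kleinwaks and R. Kotecký, Phys. Rev. Lett. **84**, 4794 (2000). Proofs are in Commun. Math. Phys. **251**, 79 (2004), and in M. Biskup, C. Borgs, J. T. Chayes and R. Kotecký, J. Stat. Phys. **116**, 97 (2004). Their Eq. (1) writes the periodic partition function as $\sum_\ell q_\ell e^{-\beta f_\ell V}$, up to an error exponentially small in $L$ relative to the largest term.

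[3] R. B. Griffiths, Phys. Rev. Lett. **23**, 17 (1969).

[4] Y. Imry and S.-k. Ma, Phys. Rev. Lett. **35**, 1399 (1975).

[5] M. Aizenman and J. Wehr, Commun. Math. Phys. **130**, 489 (1990).

[6] J. Bricmont and A. Kupiainen, Commun. Math. Phys. **116**, 539 (1988); for the ground state, J. Z. Imbrie, *ibid.* **98**, 145 (1985).

[7] J. Ding and Z. Zhuang, arXiv:2110.04531.

[8] Y. Chen, J. Zhou, R. Liu and H.-J. Zhou, arXiv:2507.11445.

[9] See the account in A. C. D. van Enter, R. Fernández and A. D. Sokal, J. Stat. Phys. **72**, 879 (1993), Appendix B.4.4.

[10] Y. Matsuda, H. Nishimori and K. Hukushima, arXiv:0712.4063; Y. Matsuda *et al.*, arXiv:1001.4873 and arXiv:1101.5863.

[11] K. Gawędzki, R. Kotecký and A. Kupiainen, J. Stat. Phys. **47**, 701 (1987); A. Bovier and C. Külske, Rev. Math. Phys. **6**, 413 (1994).

[12] F. Wegner, Z. Phys. B **44**, 9 (1981); J. Fröhlich and T. Spencer, Commun. Math. Phys. **88**, 151 (1983); H. von Dreifus and A. Klein, *ibid.* **124**, 285 (1989).

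[13] D. S. Fisher, J. Fröhlich and T. Spencer, J. Stat. Phys. **34**, 863 (1984); J. Chalker, J. Phys. C **16**, 6615 (1983).

[14] If a finite subset of $\mathbb Z^d$ and its complement are both connected in the maximum norm, then so is its outer boundary. See S. Friedli and Y. Velenik, *Statistical Mechanics of Lattice Systems* (Cambridge, 2017), Appendix B.15.

[15] R. Kotecký and D. Preiss, Commun. Math. Phys. **103**, 491 (1986).
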